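\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ftheorem}{Theorem}
\renewcommand{\theftheorem}{\Alph{ftheorem}}
\newtheorem{fcorollary}[ftheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fdefinition}[ftheorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fexample}[ftheorem]{Example}

\newcommand{\Irr}{\mathsf{Irr}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\IC}{\mathsf{IC}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
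\newcommand{\cH}{\mathcal H}
\newcommand{\bL}{\mathbb L}
\newcommand{\sh}[1]{\langle #1\rangle}

\title{A short proof of the existence of Kostka systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kato [Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ 48 (2015)] proved that, in good characteristic, the generalized Springer representations attached to a cuspidal datum form a semi-orthogonal Kostka system. We give a short proof. A parity argument filters each indecomposable projective module by generalized Springer representations, and the whole theorem follows from this filtration by dimension shifting. We use no weights, no formality and no standard modules. The orthogonality relation of Kostka polynomials, which is an input of the original proof, comes out as a consequence.
\end{abstract}

\section*{Introduction}

The Green polynomials of a reductive group, or equivalently its Kostka polynomials, record the action of a Weyl group on the homology of Springer fibers. By Shoji \cite{Sh} and Lusztig \cite{L2}, they are determined by a matrix equation, known as the orthogonality relation. Kato \cite{K1} lifted this equation from characters to modules. He introduced Kostka systems, and his main theorem (\cite{K1} 3.3, 3.5 and 3.9) says that every generalized Springer correspondence produces a semi-orthogonal one. The purpose of this paper is to prove that theorem from a single elementary geometric statement.

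To state it, let $W$ be the Weyl group of a cuspidal datum of a connected reductive group $G$, let $\mathfrak h$ be its reflection representation, and put $A_W:=\mathbb CW\ltimes S(\mathfrak h)$ with $\deg\mathfrak h=2$. Each $\chi\in\Irr W$ gives a simple graded $A_W$-module $L_\chi$ in degree $0$, with projective cover $P_\chi$. We write $\ext$ for graded extensions over $A_W$, and $\langle\,,\rangle_{\mathsf{gEP}}$ for their graded Euler characteristic.

\begin{fdefinition}[Kato; $\doteq$ Definition \ref{kos}]
Fix a total preorder $\lesssim$ on $\Irr W$. Graded modules $\{K_\chi\}_\chi$ form a Kostka system if
\begin{enumerate}
\item $K_\chi$ is the largest quotient of $P_\chi$ in which no $L_\eta$ with $\eta\lesssim\chi$ occurs in positive degree;
\item $\langle K_\chi,K_\eta^*\rangle_{\mathsf{gEP}}=0$ whenever $\chi\not\sim\eta$.
\end{enumerate}
\end{fdefinition}

The generalized Springer correspondence attaches to $\chi$ a nilpotent orbit $\cO_\chi$ and a local system on it. Let $K_\chi$ be the corresponding multiplicity space in the twisted homology of a generalized Springer fiber. We write $\chi\preceq\eta$ if $\cO_\chi\subset\overline{\cO_\eta}$.

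\begin{ftheorem}[Kato; $=$ Theorem \ref{main}]\label{fmain}
Assume that the characteristic is good for $G$. Then $\{K_\chi\}_\chi$ is a Kostka system for every total preorder compatible with $\preceq$. Moreover,
\[
\ext^\bullet(K_\chi,K_\eta)=0\ \text{ unless }\eta\preceq\chi,\qquad
\ext^\bullet(K_\chi,K_\eta^*)=0\ \text{ unless }\cO_\chi=\cO_\eta .
\]
\end{ftheorem}

\begin{fcorollary}[$=$ part of Theorem \ref{main}]
The twisted homology of a generalized Springer fiber is generated over $S(\mathfrak h)$ by its top term.
\end{fcorollary}

Our proof rests on the following criterion, which involves no geometry.

\begin{ftheorem}[$\doteq$ Theorem \ref{crit}]\label{fcrit}
Let $\{K_\chi\}_\chi$ be finite-dimensional graded $A_W$-modules that are triangular with respect to a preorder $\preceq$. If each $P_\chi$ is filtered by grading shifts of modules $K_\eta$ with $\eta\preceq\chi$, then the conclusions of Theorem \ref{fmain} hold.
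\end{ftheorem}

The filtration may be infinite, and we need to know nothing about the order, multiplicities or shifts of its layers. Its top layer is forced to be $K_\chi$. Hence the first syzygy of $K_\chi$ is filtered in the same way, and one can shift dimension. Because so little is required, the filtration is easy to find (Proposition \ref{filt}).

\begin{fexample}
For the Springer correspondence of $SL_2$ we have $S(\mathfrak h)=\mathbb C[y]$, $K_{\mathsf{triv}}=P_{\mathsf{triv}}/yP_{\mathsf{triv}}$ and $K_{\mathsf{sgn}}=P_{\mathsf{sgn}}/y^2P_{\mathsf{sgn}}$. The layers of $P_{\mathsf{sgn}}$ are $K_{\mathsf{sgn}},K_{\mathsf{sgn}}\sh4,K_{\mathsf{sgn}}\sh8,\dots$, and those of $P_{\mathsf{triv}}$ are $K_{\mathsf{triv}},K_{\mathsf{sgn}}\sh2,K_{\mathsf{sgn}}\sh6,\dots$.
\end{fexample}

The original proof \cite{K1} controls the Frobenius weights on the perverse cohomology of an extension by zero. It takes the orthogonality from the Lusztig--Shoji algorithm, and the semi-orthogonality from projective resolutions built out of weight filtrations in \cite{K2}. Related semi-orthogonal decompositions are obtained through formality in \cite{PV} (cf.\ \cite{Ri,RR2}).

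The closest earlier arguments are those of Achar (\cite{Ac} \S4) and McNamara (\cite{Mc} \S4, for connected stabilizers), who replace weights by parity. Like \cite{K1,K2}, they work with the standard modules $\widetilde K_\chi$, which are equivariant homology groups. On that route one splits even complexes on each orbit, filters the projectives by standard modules, and identifies these with algebraically defined quotients. To descend to $K_\chi$, one then determines the endomorphism rings of the standard modules and proves freeness over them. Theorem \ref{fcrit} makes the splitting, the identification, the endomorphism rings and the freeness unnecessary.

We borrow the following. Breaking long exact sequences by parity is the device of \cite{JMW} 2.6, used for the same sheaves in \cite{Ac}. The spectral sequence in Proposition \ref{filt} appears in \cite{K1,K2}, and the filtration itself also follows from the final results of \cite{K2}. Algebras filtered by proper standard modules go back to Dlab \cite{Dl} (see \cite{Ma} for the graded case), and Theorem \ref{fcrit} is in the spirit of that theory. Our contribution is to obtain the filtration first and to derive everything else from it. The only facts about Springer theory that we quote are the results of Lusztig in Theorem \ref{Lus}, which also underlie \cite{K1}. We do not discuss the application to type $\mathsf{BC}$ in \cite{K1} \S4--5.

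The paper is arranged as follows. We fix notation in \S1 and prove Theorem \ref{fcrit} in \S2. In \S3 we construct the filtration and deduce Theorem \ref{fmain}.

\section{Preliminaries}

\subsection{Notation}
Let $W$ be a finite real reflection group and $\mathfrak h$ its complexified reflection representation, to which trivial summands may be added. Every irreducible representation of $W$ is self-dual. Put $S:=S(\mathfrak h)$ and $A_W:=\mathbb CW\ltimes S$, with $W$ in degree $0$ and $\mathfrak h$ in degree $2$. All $A_W$-modules are $\mathbb Z$-graded, and $(M\sh d)_n=M_{n-d}$. For $\chi\in\Irr W$, the module $P_\chi:=S\otimes L_\chi$ is projective and is generated by $(P_\chi)_0=L_\chi$.

We write $\Ext^i$ for extensions in the category of graded modules with maps of degree zero, and $\ext^i(M,N)$ for the graded space with components $\Ext^i(M\sh j,N)$. The graded dual $M^*$ of a finite-dimensional module is a module through the anti-involution that inverts the elements of $W$ and fixes $S$. With $\mathsf{gdim}\,V:=\sum_n t^{n/2}\dim V_n$, we put
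\[
[M:L_\chi]:=\mathsf{gdim}\,\Hom_W(L_\chi,M),\qquad
\langle M,N\rangle_{\mathsf{gEP}}:=\sum_i(-1)^i\,\mathsf{gdim}\,\ext^i(M,N).
\]

We use three elementary facts:
\begin{align}
&\ext^\bullet(P_\eta,L_\theta)=0&&\text{if }\eta\ne\theta;\label{proj}\\
&\Ext^\bullet(M,L_\theta\sh d)=0&&\text{if $M$ lives in degrees}>d;\label{tail}\\
&\ext^\bullet(M,N^*)\cong\ext^\bullet(N,M^*)&&\text{if }\dim M,\dim N<\infty.\label{sym}
\end{align}
The first is clear. In the second, $M$ has a free resolution living in degrees $>d$. In the third, both sides are dual to $\mathrm{Tor}^S_\bullet(M,N)^W$.

\subsection{Convention on orderings}
We fix a preorder $\preceq$ on $\Irr W$. We write $\chi\approx\eta$ if $\chi\preceq\eta\preceq\chi$, and $\chi\prec\eta$ if $\chi\preceq\eta$ and $\chi\not\approx\eta$. As in \cite{K1}, a \emph{phyla} $\cP$ is a total preorder $\lesssim$ on $\Irr W$; its equivalence relation is $\sim$ and its strict part is $<$. We call $\cP$ \emph{compatible} with $\preceq$ if $\chi\approx\eta$ implies $\chi\sim\eta$, and $\chi\prec\eta$ implies $\chi<\eta$.

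\section{Kostka systems from filtrations}

\begin{definition}[\cite{K1} 2.11, 2.13]\label{kos}
Given a phyla $\cP$, let $T_\chi\subset P_\chi$ be the submodule generated by the $L_\eta$-isotypic parts of $(P_\chi)_n$ for all $n>0$ and $\eta\lesssim\chi$. The quotient $P_\chi/T_\chi$ is the \emph{$\cP$-trace} of $P_\chi$. A family $\{K_\chi\}_\chi$ is a \emph{Kostka system adapted to $\cP$} if $K_\chi\cong P_\chi/T_\chi$ for all $\chi$, and $\langle K_\chi,K_\eta^*\rangle_{\mathsf{gEP}}=0$ for $\chi\not\sim\eta$.
\end{definition}

\begin{definition}\label{tri}
A family $\{K_\chi\}_{\chi\in\Irr W}$ of finite-dimensional modules is \emph{triangular} if $K_\chi$ lives in degrees $\ge0$, its degree $0$ part is $L_\chi$, and $L_\eta$ occurs in it in positive degree only when $\chi\prec\eta$.

Fix such a family and let $\Lambda\subset\Irr W$. A module is \emph{$\Lambda$-filtered} if, for every $d\in\mathbb Z$, it has a finite filtration in which each layer either is some $K_\eta\sh m$ with $\eta\in\Lambda$, or lives in degrees $>d$.
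\end{definition}

The class of $\Lambda$-filtered modules is closed under grading shifts and extensions, and it grows with $\Lambda$. We put $\Lambda_\chi:=\{\eta\mid\eta\preceq\chi\}$.

\begin{theorem}\label{crit}
Let $\{K_\chi\}_\chi$ be a triangular family such that each $P_\chi$ is $\Lambda_\chi$-filtered. Then:
\begin{enumerate}
\item If $M$ is $\Lambda$-filtered and no $\eta\in\Lambda$ satisfies $\theta\preceq\eta$, then $\ext^\bullet(M,L_\theta)=0$;
\item $\ext^\bullet(K_\chi,K_\eta)=0$ unless $\eta\preceq\chi$, and $\ext^\bullet(K_\chi,K_\eta^*)=0$ unless $\chi\approx\eta$;
\item $\{K_\chi\}_\chi$ is a Kostka system adapted to every phyla compatible with $\preceq$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $d\ge0$ and a filtration of $P_\chi$ as in Definition \ref{tri}. Its top non-zero layer is a quotient of $P_\chi$, so the lowest graded piece of this layer is $L_\chi$ in degree $0$. The layer is therefore $K_\chi$. A degree zero map $P_\chi\to K_\chi$ is unique up to a scalar, so the kernel $R_\chi$ of this surjection does not depend on $d$. Thus we have an exact sequence
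\begin{equation}\label{syz}
0\to R_\chi\to P_\chi\to K_\chi\to0\qquad\text{in which $R_\chi$ is $\Lambda_\chi$-filtered.}
\end{equation}

{\bf 1)} We may enlarge $\Lambda$ to $\{\eta\mid\theta\not\preceq\eta\}$. Then $\theta\notin\Lambda$, and $\Lambda_\eta\subset\Lambda$ for all $\eta\in\Lambda$. We show by induction on $i$ that $\ext^i(M,L_\theta)=0$ for all $\Lambda$-filtered $M$, the case $i<0$ being trivial. By (\ref{tail}), it is enough to treat $M=K_\eta$ with $\eta\in\Lambda$. By (\ref{syz}), the sequence
\[
\ext^{i-1}(R_\eta,L_\theta)\to\ext^i(K_\eta,L_\theta)\to\ext^i(P_\eta,L_\theta)
\]
is exact. The left term vanishes by induction, and the right term by (\ref{proj}).

{\bf 2)} Suppose $\eta\not\preceq\chi$. Each composition factor $L_\theta\sh m$ of $K_\eta$ or $K_\eta^*$ has $\eta\preceq\theta$, and hence $\theta\not\preceq\chi$. By 1) with $M=K_\chi$ and $\Lambda=\{\chi\}$, we get
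\[
\ext^\bullet(K_\chi,K_\eta)=0=\ext^\bullet(K_\chi,K_\eta^*).
\]
By (\ref{sym}), the second equality also holds when $\chi\not\preceq\eta$.

{\bf 3)} The pairing condition follows from 2), so it remains to see that $R_\chi=T_\chi$. Triangularity gives $T_\chi\subset R_\chi$. If $R_\chi/T_\chi\neq0$, then it has a simple quotient $L_\theta\sh m$ with $m>0$. The definition of $T_\chi$ forces $\theta>\chi$, so $\theta\not\preceq\chi$. But then $\ext^0(R_\chi,L_\theta)=0$ by 1) and (\ref{syz}), a contradiction.
\end{proof}

\begin{remark}[cf.\ \cite{K1} 2.17]\label{LS}
The orthogonality relation is the numerical form of 2). Consider the matrices $\mathsf K=([K_\chi:L_\eta])$ and $\mathsf P=([P_\chi:L_\eta])$, which are invertible over $\mathbb Q(\!(t^{1/2})\!)$. A finite projective resolution of $K_\chi$ contains $P_\theta$ with alternating graded multiplicity $(\mathsf K\mathsf P^{-1})_{\chi,\theta}$. Hence $\langle K_\chi,K_\eta^*\rangle_{\mathsf{gEP}}$ is obtained from $(\mathsf K\,\mathsf P^{-1}\,{}^{\mathtt t}\mathsf K)_{\chi,\eta}$ by $t\mapsto t^{-1}$. By 2), we have $\mathsf P={}^{\mathtt t}\mathsf K\,\mathsf D\,\mathsf K$ with $\mathsf D$ block diagonal for $\approx$. Up to the scalar $\mathsf{gdim}\,S^W$, this is the equation of \cite{Sh,L2} that characterizes the Kostka polynomials.
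\end{remark}

\section{Kostka systems attached to cuspidal data}

Let $G$ be a connected reductive group over an algebraic closure of a finite field of good characteristic, and let $\cN$ be its nilpotent cone. Sheaves have coefficients in $\overline{\mathbb Q}_\ell\cong\mathbb C$, functors are derived, and Tate twists are ignored. No Frobenius structure is needed. For $x\in\cN$, let $i_x$ be the inclusion of $\{x\}$ and put $A_x:=Z_G(x)/Z_G(x)^\circ$. Equivariant local systems on $G.x$ correspond to representations of $A_x$. There are finitely many orbits in $\cN$, and they have even dimension.

A cuspidal datum consists of a Levi subgroup $L$ of a parabolic subgroup $P=LU$, a nilpotent orbit $\cO_c$ of $L$, and an irreducible cuspidal local system $\mathcal L$ on $\cO_c$. The intersection complex of $\mathcal L$, with $\mathcal L$ placed in degree $0$, induces a complex $\dot{\mathcal L}$ on $\widetilde\cN:=G\times^P(\overline{\cO_c}\oplus\mathfrak u)$. Let $\mu:\widetilde\cN\to\cN$ be the natural proper map, and put
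\[
\bL:=\mu_*\dot{\mathcal L}[\dim\widetilde\cN]\in D^b_G(\cN),\qquad
W:=N_G(L)/L,\qquad \mathfrak h:=X^*(Z(L)^\circ)\otimes\mathbb C .
\]
The group $W$ is a Weyl group acting on $\mathfrak h$ by reflections. The Verdier dual $\mathbb D\bL$ is the complex attached to the cuspidal datum $(L,\cO_c,\mathcal L^\vee)$.

\begin{theorem}[Lusztig]\label{Lus}
For every cuspidal datum:
\begin{enumerate}
\item $\bL\cong\bigoplus_{\chi\in\Irr W}L_\chi\otimes\IC(\chi)$, where the $\IC(\chi)$ are pairwise non-isomorphic simple equivariant perverse sheaves;
\item $\Ext^\bullet_G(\bL,\bL)\cong A_W$ as graded algebras, with $W$ acting through the factors $L_\chi$;
\item $\cH^k(\bL)=0$ for odd $k$;
\item If an irreducible local system $\cE$ on an orbit $\cO$ occurs in some $\cH^k(\bL)|_\cO$, then $\IC(\cO,\cE)$ is one of the $\IC(\chi)$.
\end{enumerate}
\end{theorem}

Assertion 1) is \cite{L1} 6.5 and 9.2. Assertions 3) and 4) are in \cite{L2} 24.8, transported to $\cN$ by a Springer isomorphism; for 4) see also \cite{RR1} \S3. Assertion 2) is \cite{L4} 8.11 with the parameter $\mathbf r$ set to zero. Its form in good characteristic is recalled in \cite{K1} 3.1 and \cite{RR2} \S1. It defines the $A_W$-action below, so it is already needed to state Theorem \ref{fmain}.

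For $x\in\cN$ we put
\[
H(x):=\bigoplus_nH(x)_n,\qquad H(x)_n:=H^{n+\dim G.x}(i_x^!\bL).
\]
By base change, this is the twisted homology of the generalized Springer fiber $\mu^{-1}(x)$, graded downwards from its top term. It is a finite-dimensional graded $A_W$-module with a commuting action of $A_x$. If $\IC(\chi)=\IC(G.x,\xi)$ with $\xi\in\Irr A_x$, we define
\[
\cO_\chi:=G.x,\qquad K_\chi:=\Hom_{A_x}(\xi,H(x)).
\]
These are the modules $K^{\mathbf c}_\chi$ of \cite{K1}. From now on, $\chi\preceq\eta$ means $\cO_\chi\subset\overline{\cO_\eta}$.

\begin{lemma}\label{costalk}
The family $\{K_\chi\}_\chi$ is triangular. Each $H(x)$ lives in even degrees. For every finite-dimensional $A_x$-module $V$, the module $\Hom_{A_x}(V,H(x))$ is a finite direct sum of modules $K_\eta$ with $\cO_\eta=G.x$.
\end{lemma}

\begin{proof}
Let $\IC(\chi)=\IC(G.x,\xi)$. By Theorem \ref{Lus} 1), the multiplicity space of $L_\eta$ in $(K_\chi)_n$ is
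\[
\Hom_{A_x}\bigl(\xi,H^{n+\dim G.x}(i_x^!\IC(\eta))\bigr).
\]
It is zero if $x\notin\overline{\cO_\eta}$. If $x\in\cO_\eta$, it is $\mathbb C$ for $(\eta,n)=(\chi,0)$ and zero otherwise. If $x\in\overline{\cO_\eta}\setminus\cO_\eta$, it is zero for $n\le0$ by the costalk condition on an intersection complex. This proves triangularity.

The $A_x$-module $H^k(i_x^!\bL)$ is dual to $H^{-k}(i_x^*\mathbb D\bL)$. Apply Theorem \ref{Lus} 3) and 4) to $\mathbb D\bL$. We find that $H(x)$ is even, and that $\zeta\in\Irr A_x$ occurs in $H(x)$ only if $\IC(G.x,\zeta)$ is a summand of $\bL$. The last assertion follows by decomposing $V$ into irreducibles.
\end{proof}

For $\cF\in D^b_G(\cN)$, composition makes $\Phi(\cF):=\Ext^\bullet_G(\cF,\bL)$ a graded $A_W$-module. By Theorem \ref{Lus} 1) and 2), we have $\Phi(\IC(\chi))\cong P_\chi$.

\begin{proposition}\label{filt}
Suppose that $\cH^k(\cF)=0$ for odd $k$, and put $\Lambda:=\{\eta\mid\cF|_{\cO_\eta}\ne0\}$. Then $\Phi(\cF)$ lives in even degrees and is $\Lambda$-filtered.
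\end{proposition}

\begin{proof}
Let $\cF'\to\cF''\to\cF'''\xrightarrow{+1}$ be a distinguished triangle with $\Phi(\cF')$ and $\Phi(\cF''')$ even. The connecting maps have degree one and hence vanish, so
\begin{equation}\label{ses}
0\to\Phi(\cF''')\to\Phi(\cF'')\to\Phi(\cF')\to0
\end{equation}
is exact. Thus, for fixed $\Lambda$, the conclusion is stable under extensions, and clearly also under even shifts. Stratifying by orbits and then truncating, we write $\cF$ as a finite iterated extension of the objects $j_!\cH^{2k}(j^*\cF)[-2k]$, where $j$ runs over the inclusions of the orbits. We may therefore assume that $\cF=j_!\cE$, where $\cE$ is the local system on $\cO=G.x$ given by a non-zero $A_x$-module $V$.

By adjunction, $\Phi(j_!\cE)=H^\bullet_G(\cO,\cE^\vee\otimes j^!\bL)$. Put $B^p:=H^p_{Z_G(x)^\circ}(\mathrm{pt})$. This is a finite-dimensional $A_x$-module, and it is zero for odd $p$. The stalk of $\cH^q(j^!\bL)$ at $x$ is $H^{q+2\dim\cO}(i_x^!\bL)=H(x)_{q+\dim\cO}$. By \cite{BL} 2.6.3 and \cite{L3} 1.9, the hypercohomology spectral sequence of $\Phi(j_!\cE)$ has
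\[
E_2^{p,q}=H^p_G\bigl(\cO,\cE^\vee\otimes\cH^q(j^!\bL)\bigr)
\cong\Hom_{A_x}\bigl(V\otimes(B^p)^*,H(x)_{q+\dim\cO}\bigr).
\]
This vanishes unless $p$ and $q$ are both even. So the spectral sequence degenerates, and $\Phi(j_!\cE)$ is even.

An element of $A_W$ of degree $n$ is a morphism $\bL\to\bL[n]$. It induces a map of spectral sequences that preserves $p$ and raises $q$ by $n$. Hence the filtration $\Phi(j_!\cE)=F^0\supset F^1\supset\cdots$ of the abutment consists of $A_W$-submodules, and
\[
F^p/F^{p+1}\cong\Hom_{A_x}\bigl(V\otimes(B^p)^*,H(x)\bigr)\sh{p-\dim\cO}
\]
as graded $A_W$-modules. By Lemma \ref{costalk}, this is a finite sum of shifts of modules $K_\eta$ with $\cO_\eta=\cO$. The filtration is finite in each degree, so $F^p$ lives in degrees $\ge p-\dim\cO$. Given $d$, we stop at any $p>d+\dim\cO$ and obtain a filtration as in Definition \ref{tri}.
\end{proof}

\begin{theorem}\label{main}
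The family $\{K_\chi\}_\chi$ is a Kostka system adapted to every phyla compatible with the closure ordering, and the $[K_\chi:L_\eta]$ are the corresponding Kostka polynomials. We have
\[
\ext^\bullet(K_\chi,K_\eta)=0\ \text{ unless }\cO_\eta\subset\overline{\cO_\chi},\qquad
\ext^\bullet(K_\chi,K_\eta^*)=0\ \text{ unless }\cO_\eta=\cO_\chi .
\]
In particular, $\ext^\bullet(K_\chi,K_\eta)=0$ if $\chi<\eta$. Moreover, $H(x)=S\cdot H(x)_0$ for every $x\in\cN$.
\end{theorem}

\begin{proof}
The sheaf $\IC(\chi)$ is supported on $\overline{\cO_\chi}$, and it has no odd cohomology by Theorem \ref{Lus} 3). By Proposition \ref{filt}, the module $P_\chi=\Phi(\IC(\chi))$ is $\Lambda_\chi$-filtered. So Theorem \ref{crit} and Remark \ref{LS} apply. Finally, $H(x)$ is a direct sum of modules $K_\eta$ by Lemma \ref{costalk}, and $K_\eta$ is a quotient of $S\otimes L_\eta$.
\end{proof}

\begin{remark}
The admissible phyla of \cite{K1} 3.4 group the characters by their orbits and list the orbits by increasing dimension. They are compatible with the closure ordering, so Theorem \ref{main} covers all of them.
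\end{remark}

The proof of Theorem \ref{fmain} is now complete. It did not involve the standard modules, but their properties (\cite{K1} 3.6 and 3.9 1)) can be read off as well.

\begin{corollary}\label{std}
Fix a compatible phyla. Let $\widetilde K_\chi$ be the quotient of $P_\chi$ by the submodule $T'_\chi$ generated by all $L_\eta$-isotypic parts with $\eta<\chi$. Then $\widetilde K_\chi$ is $\{\eta\mid\eta\approx\chi\}$-filtered, and $\ext^\bullet(\widetilde K_\chi,K_\eta)=0$ unless $\eta=\chi$ or $\eta\prec\chi$.
\end{corollary}

\begin{proof}
Let $j$ and $i$ be the inclusions of $\cO_\chi$ and $\overline{\cO_\chi}\setminus\cO_\chi$ into $\cN$. Apply Proposition \ref{filt} and (\ref{ses}) to the triangle $j_!j^*\IC(\chi)\to\IC(\chi)\to i_*i^*\IC(\chi)\xrightarrow{+1}$. We obtain an exact sequence
\[
0\to N\to P_\chi\to Q\to0,
\]
where $N$ is $\{\eta\mid\eta\prec\chi\}$-filtered and $Q$ is $\{\eta\mid\eta\approx\chi\}$-filtered. Only types $\theta\succeq\chi$ occur in $Q$, so $T'_\chi\subset N$. By Theorem \ref{crit} 1), we have $\ext^\bullet(N,L_\theta)=0$ unless $\theta\prec\chi$. No such $L_\theta$ occurs in $N/T'_\chi$, so this module has no simple quotient and is zero. Thus $Q=\widetilde K_\chi$.

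Together with (\ref{proj}), the vanishing for $N$ gives $\ext^\bullet(\widetilde K_\chi,L_\theta)=0$ unless $\theta=\chi$ or $\theta\prec\chi$. By triangularity, such an $L_\theta$ occurs in $K_\eta$ only if $\eta=\chi$ or $\eta\prec\chi$.
\end{proof}

\end{document}
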